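\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bk}{\mathbf k}
\newcommand{\bg}{\mathbf g}
\newcommand{\bz}{\mathbf 0}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Least common multiples along geometric progressions]
{The least common multiple of polynomial values along a geometric progression}
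\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an integer polynomial of degree $d\ge1$ with $f(0)\ne0$, and let $a\ge2$ be an integer. We prove that the least common multiple of $f(a),f(a^2),\dots,f(a^N)$ has logarithm $\kappa N^2\log a+O(N^2/\log N)$, where $\kappa$ is a positive element of $\QQ+\QQ\pi^{-2}$, and we decide when $\kappa$ takes its largest possible value $d/2$. It does so whenever $f$ is irreducible and its roots are not multiplicatively dependent on $a$. This is the analogue of Cilleruelo's conjecture for geometric progressions. A similar formula holds for all simple non-degenerate linear recurrences whose root quotients generate a group of rank one, and in particular for every shift of the Fibonacci sequence.
\end{abstract}

\maketitle

\section{Introduction}

Fix a polynomial $f(t)\in\ZZ[t]$ of degree $d\ge1$ with $f(0)\neq0$, and an integer $a\ge2$. We are concerned with the growth of
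\[
L_f(a,N)=\lcm\big(f(a),f(a^2),\dots,f(a^N)\big).
\]
Here and below, terms equal to zero are left out. With $1,2,\dots,N$ in place of the geometric progression, the subject begins with the prime number theorem, in the form $\log\lcm(1,\dots,N)\sim N$. For irreducible $f$ of degree $d\ge2$, Cilleruelo \cite{Ci} conjectured that
\begin{equation}\label{Cill}
\log\lcm\big(f(1),\dots,f(N)\big)\sim(d-1)N\log N,
\end{equation}
and proved this for $d=2$. For larger $d$, Maynard and Rudnick \cite{MR} obtained a lower bound of the right order, and Sah \cite{Sah} improved the constant. Versions over function fields and number fields are studied by Entin and Landsberg \cite{EL} and by Viglino \cite{Vi}. The content of \eqref{Cill} is that a large prime rarely divides two of the values.

Along a geometric progression, comparison with the product of the terms gives
\begin{equation}\label{trivial}
\log L_f(a,N)\le \frac d2N^2\log a+O(N).
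\end{equation}
The model for results on exponentially growing sequences is a theorem of Matiyasevich and Guy \cite{MG} on the Fibonacci numbers $F_n$. We write $\varphi=(1+\sqrt5)/2$.

\medskip
\noindent{\bf Theorem MG.} {\it As $N\to\infty$,
\[
\log\lcm(F_1,\dots,F_N)\sim\frac{3\log\varphi}{\pi^2}N^2 .
\]}

This was extended to Lucas sequences by Kiss and M\'aty\'as \cite{KM} (see also B\'ezivin \cite{Be}), to Lehmer sequences by Akiyama \cite{Ak}, and to various subsequences by Akiyama and Luca \cite{AL}. More recently, Sanna \cite{Sa1,Sa2} treated shifts by $\pm1$.

\medskip
\noindent{\bf Theorem S.} {\it Let $(s_n)$ be a periodic sequence with values $\pm1$. There are positive rational numbers $C$ and $C'$ such that
\[
\log\lcm_{n\le N}(a^n+s_n)\sim \frac{C\log a}{\pi^2}N^2,\qquad
\log\lcm_{n\le N}(F_n+s_n)\sim \frac{C'\log\varphi}{\pi^2}N^2 .
\]}

In these theorems the terms split into cyclotomic factors, and the proofs count the distinct factors that occur. For a general $f$ there is no such factorization. We know of no earlier asymptotic formula for sequences such as $8^n+2^n+1$ or $F_n+4$.

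As with \eqref{Cill}, one expects common factors to be negligible unless an identity forces them, in the way that $2^n-3$ divides $4^n-9$. Identities of this kind come from relations
\begin{equation}\label{relation}
\gamma^{i}=a^c\gamma'^{\,j},\qquad c\in\ZZ,\quad i,j\ge1,\quad (i,j)=1,
\end{equation}
between roots $\gamma,\gamma'$ of $f$. We call a set $R$ of non-zero algebraic numbers \emph{free} (with respect to $a$) if every solution of \eqref{relation} with $\gamma,\gamma'\in R$ has $\gamma=\gamma'$ and $i=j=1$. Our main result settles the problem for every $f$ and $a$.

\begin{theorem}\label{thm:main}
Let $f(t)\in\ZZ[t]$ have degree $d\ge1$, with $f(0)\ne0$, and let $a\ge2$ be an integer. There is a number $\kappa=\kappa(f,a)\in\QQ+\QQ\pi^{-2}$, with $0<\kappa\le d/2$, such that
\[
\log L_f(a,N)=\kappa N^2\log a+O_{f,a}\Big(\frac{N^2}{\log N}\Big)\qquad(N\ge2).
\]
Moreover, $\kappa=d/2$ if and only if the set of roots of $f$ is free.
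\end{theorem}

For irreducible $f$, this says that \eqref{trivial} is sharp outside the cyclotomic situation. This is the counterpart of \eqref{Cill}.

\begin{corollary}\label{cor:irr}
Suppose also that $f$ is irreducible, and that no root $\gamma$ of $f$ satisfies $\gamma^k=a^l$ with integers $k\ge1$ and $l$. Then
\[
\log L_f(a,N)=\frac d2N^2\log a+O_{f,a}\Big(\frac{N^2}{\log N}\Big).
\]
\end{corollary}

The simplest reducible case gives a bound for a greatest common divisor.

\begin{corollary}\label{cor:gcd}
Let $a\ge 2$, $b$ and $c$ be multiplicatively independent non-zero integers. Then
\[
\log\gcd\bigg(\prod_{n\le N}(a^n-b),\ \prod_{n\le N}(a^n-c)\bigg)\ll_{a,b,c}\frac{N^2}{\log N}.
\]
\end{corollary}

The proof allows $a$ to be algebraic, and so it applies to a class of linear recurrences.

\begin{theorem}\label{thm:rec}
Let $u_n=c_1\alpha_1^n+\dots+c_r\alpha_r^n$ be a sequence of integers, where $r\ge2$ and the $c_i$, $\alpha_i$ are non-zero algebraic numbers. Suppose that the quotients $\alpha_i/\alpha_j$ with $i\ne j$ generate a group of rank one, and that none of them is a root of unity. Then
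\[
\log\lcm(u_1,\dots,u_N)=\kappa' h(\alpha_1/\alpha_2)N^2+O\Big(\frac{N^2}{\log N}\Big),
\]
where $h$ is the absolute logarithmic height, $\kappa'$ is a positive element of $\QQ+\QQ\pi^{-2}$, and the implied constant depends on the sequence.
\end{theorem}

Every sequence $F_n+c$ is covered by Theorem \ref{thm:rec}. For most $c$, the constant $\pi$ of Theorems MG and S disappears.

\begin{corollary}\label{cor:fib}
Let $c$ be a non-zero integer such that $|c|$ is not a Fibonacci number. Then
\[
\log\lcm(F_1+c,\dots,F_N+c)=\frac{\log\varphi}2N^2+O_c\Big(\frac{N^2}{\log N}\Big).
\]
\end{corollary}

We expect $N^{-2}\log\lcm(u_1,\dots,u_N)$ to have a positive limit without the assumption on the rank. Our method does not reach this, even for $(2^n-1)(3^n-1)$, and it says nothing about \eqref{Cill} itself.

The main difficulty comes from primes that divide both $a^n-\gamma$ and $a^{n'}-\gamma'$, where $\gamma\neq\gamma'$. If the point $(n,n')$ lies on the line $in-jn'=c$, such a prime also divides $a^c\gamma^{-i}\gamma'^{\,j}-1$. This number depends on the line and not on the point, and its height is $O(|i|+|j|+|c|)$. We are therefore led to cover the square $[1,N]^2$ by lines, keeping the sum of $|i|+|j|+|c|$ small. This is done in Section \ref{sec:cover}. In Section \ref{sec:shared} we combine the covering with a pigeonhole argument of Matthews \cite{Ma} to bound the common factors that no identity explains. Section \ref{sec:constant} accounts for the remaining ones, by a count of cyclotomic factors in the manner of \cite{MG,KM,Sa1}.

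The obvious coverings just fail. The $N$ horizontal lines give a sum of order $N^2$. Dirichlet's theorem supplies $O(N^{3/2})$ lines with coefficients $O(N^{1/2})$, and the resulting bound is again $O(N^2)$, the size of the main term. We gain a factor $\log N$ because the continued fraction of a typical slope has an unusually large partial quotient, a familiar fact in the metric theory \cite{Kh}.

\section{Preliminaries}

\subsection{Notation}\label{sec:notation}
Algebraic numbers are regarded as complex numbers, and $e(y)=e^{2\pi iy}$. The letter $p$ denotes a rational prime, $\mu$ is the M\"obius function and $\tau$ is the divisor function. We use the standard properties
\[
h(xy)\le h(x)+h(y),\qquad h(\eta x^n)=|n|h(x),\qquad h(x-1)\le h(x)+\log2
\]
of the height, where $\eta$ is a root of unity.

Until Subsection \ref{sec:deduce} we work with the following data:
\begin{itemize}
\item a number field $K$, and an element $a\in K^*$ that is not a root of unity;
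\item a finite non-empty set $R\subset K^*$, and integers $m_\gamma\ge1$ for $\gamma\in R$, with sum $d$;
\item a finite set $S$ of prime ideals of $K$, such that $a$ and the elements of $R$ lie in the group $\Gamma$ of $S$-units.
\end{itemize}
Implied constants may depend on these data, and $N$ is large in terms of them.

For a prime ideal $\fp$ of $K$, let $v_\fp$ be the valuation and put $\ell(\fp)=(\log\mathrm{N}\fp)/[K:\QQ]$. Thus $\log|m|=\sum_\fp v_\fp(m)\ell(\fp)$ for a non-zero integer $m$. For $x\in K^*$ define
\[
\lambda(x)=\sum_{\fp\notin S}v_\fp(x)\ell(\fp).
\]
This is unchanged if $K$ is replaced by a finite extension and $S$ by the set of primes above it. Hence $\lambda$ extends to a homomorphism on all non-zero algebraic numbers, and it vanishes on roots of unity.

The letter $\fq$ denotes a power $\fp^k$ with $\fp\notin S$ and $k\ge1$, and we put $\ell(\fq)=\ell(\fp)$. Congruences modulo $\fq$ are taken in the local ring at $\fp$. For $x\in\Gamma$ with $x\ne1$ we then have
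\begin{equation}\label{liouville}
\sum_{\fq:\ x\equiv1\bmod\fq}\ell(\fq)=\lambda(x-1)\le h(x-1)\le h(x)+\log2 .
\end{equation}

\subsection{Background lemmata}
The only deep result that we need is a lower bound for linear forms in logarithms. See Baker and W\"ustholz \cite{BW} for archimedean places, Yu \cite{Yu} for finite places, and \cite[Chapter 3]{EG} for both.

\begin{lemma}\label{baker}
Let $G$ be a finitely generated subgroup of the multiplicative group of a number field, and let $v$ be a place of that field. There is a constant $C=C(G,v)$ such that
\[
\log|x-1|_v\ge-C\log(2+h(x))\qquad(x\in G,\ x\ne1).
\]
\end{lemma}

The usual statement involves the largest exponent in an expression for $x$ in fixed generators. That exponent may be taken to be $O(1+h(x))$, which gives the form above.

\begin{lemma}\label{size}
Let $W\ge1$ be an integer. If $x\in\Gamma$ is not a root of unity and $\eta^W=1$, then
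\[
\lambda(x-\eta)=h(x)+O_W\big(\log(2+h(x))\big).
\]
\end{lemma}

\begin{proof}
Put $y=x/\eta$. Let $S'$ be the set of places of $K(e(1/W))$ that are archimedean or lie above $S$, with absolute values normalized as in the definition of $h$. Then $y$ is an $S'$-unit, and by the product formula
\[
\lambda(x-\eta)=\sum_{v\in S'}\log|y-1|_v,\qquad h(x)=\sum_{v\in S'}\log\max(1,|y|_v).
\]
Corresponding terms differ by $O(1)$ when $|y|_v$ is large. Otherwise they differ by $O(\log(2+h(x)))$, by Lemma \ref{baker}.
\end{proof}

The next lemma compares the least common multiple of the values of some binomials with the value of their least common multiple.

\begin{lemma}\label{polylcm}
Let $B_i(T)=\xi_iT^{b_i}-1$ be finitely many binomials, where $b_i\ge1$ and each $\xi_i\in K$ is a root of unity. Let $1\le m_i\le d$, and let $P$ be the monic least common multiple of the polynomials $B_i^{m_i}$. Suppose that every root of $P$ has order at most $Q$. If $z\in\Gamma$ is not a root of unity, then
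\[
\sum_{\fp\notin S}\ell(\fp)\max_i m_iv_\fp(B_i(z))=\lambda(P(z))+O(Q).
\]
\end{lemma}

\begin{proof}
Fix $\fp\notin S$, lying above $p$, and extend $v_\fp$ to a valuation $v$ on the algebraic numbers. Write $P=\prod_\eta(T-\eta)^{m(\eta)}$, and let $V=\max_im_iv(B_i(z))$. Every $v(z-\eta)$ is non-negative, so $V\le v(P(z))$.

Choose a root $\eta_0$ for which $v(z-\eta_0)$ is largest. Some $B_i$ vanishes at $\eta_0$ and has $m_i=m(\eta_0)$, so $V\ge m(\eta_0)v(z-\eta_0)$. Every other root satisfies $v(z-\eta)\le v(\eta-\eta_0)$. Therefore
\[
0\le v(P(z))-V\le d\sum_{\eta\ne\eta_0}v(1-\eta/\eta_0).
\]
A term on the right vanishes unless $\eta/\eta_0$ has order $p^j$ for some $j\ge1$. In that case $p^j$ divides the order of $\eta$ or of $\eta_0$, so $p^j\le Q$. The sum of $v(1-\omega)$ over all roots of unity $\omega$ of order $p^j$ is $v(p)$. Since $\sum_{\fp\mid p}v_\fp(p)\ell(\fp)=\log p$, the total error is at most $d\sum_{p^j\le Q}\log p\ll Q$.
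\end{proof}

\begin{lemma}\label{coprime}
Fix $W\ge1$ and residues $u_0,q_0$ modulo $W$. For $X\ge2$, the number of coprime pairs $1\le u\le q\le X$ with $u\equiv u_0$ and $q\equiv q_0\pmod W$ is zero if $(u_0,q_0,W)>1$. Otherwise it is
\[
\frac{3X^2}{\pi^2W^2}\prod_{p\mid W}(1-p^{-2})^{-1}+O(X\log X).
\]
\end{lemma}

\begin{proof}
The first claim is clear. In the second case, a common divisor of $u$ and $q$ is prime to $W$. By M\"obius inversion the count is
\[
\sum_{\substack{\delta\le X\\(\delta,W)=1}}\mu(\delta)\Big(\frac{X^2}{2\delta^2W^2}+O\Big(\frac X\delta\Big)\Big),
\]
and the formula follows.
\end{proof}

\section{Covering a square by lines}\label{sec:cover}

By a \emph{line} we mean a triple of integers $(i,j,c)$ with $(i,j)\ne(0,0)$. It \emph{covers} the points $(n,n')$ with $in-jn'=c$, and its \emph{cost} is $|i|+|j|+|c|$. Implied constants in this section are absolute.

\begin{proposition}\label{cover}
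For all large $N$, the integer points of $[1,N]^2$ can be covered by a set of lines of total cost $O(N^2/\log N)$.
\end{proposition}

We cut the positive quadrant into cones, and cover each cone by lines parallel to one of its sides. For $\bu=(u_1,u_2)\in\ZZ_{\ge0}^2$ put $|\bu|=u_1+u_2$. A \emph{cone} is a set
\[
C=C(\bu,\bv)=\{s\bu+t\bv:s,t\ge0\},
\]
where $\bu,\bv\in\ZZ_{\ge0}^2$, $\det(\bu,\bv)=\pm1$ and $|\bu|\le|\bv|$. Its \emph{size}, \emph{area} and \emph{ratio} are
\[
|C|=|\bv|,\qquad A(C)=\frac1{|\bu||\bv|},\qquad \rho(C)=\frac{|\bu|}{|\bv|}\le1 .
\]
The quadrant itself is a cone of size $1$ and area $1$.

\begin{lemma}\label{onecone}
If $|C|\le N^{1/2}$, then the integer points of $C\cap[1,N]^2$ can be covered by lines of total cost $O(N^2A(C)\rho(C))$.
\end{lemma}

\begin{proof}
Such a point is $(n,n')=s\bu+t\bv$ with integers $s,t\ge0$, and $t\le T:=2N/|\bv|$. It satisfies $u_2n-u_1n'=\pm t$, where the sign depends only on $C$. This line has cost $|\bu|+t$. Since $|\bu|\le|\bv|\le T$, the total cost is $O(T^2)$, and $T^2=4N^2A(C)\rho(C)$.
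\end{proof}

We therefore want most of the area to lie in cones of small ratio. These are produced by the following step of the Stern--Brocot subdivision.

\begin{lemma}\label{split}
Let $L\ge2$ be an integer. Every cone $C$ is the union of cones $C',C_0,\dots,C_{L-2}$, each of size at most $L|C|$, such that
\begin{enumerate}
\item[(i)] $A(C')+\sum_lA(C_l)=A(C)$;
\item[(ii)] $A(C')\ge A(C)/L$ and $\rho(C')\le1/L$;
\item[(iii)] $\sum_lA(C_l)|C_l|^{1/2}\le3A(C)|C|^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C=C(\bu,\bv)$ and $\bv_l=\bv+l\bu$. Take $C'=C(\bu,\bv_{L-1})$ and $C_l=C(\bv_l,\bv_{l+1})$. These are cones with union $C$. The inequalities $L|\bu|\le|\bv_{L-1}|\le L|\bv|$ give (ii) and the bound for the sizes. Part (i) follows on summing
\[
A(C_l)=\frac1{|\bu|}\Big(\frac1{|\bv_l|}-\frac1{|\bv_{l+1}|}\Big).
\]
Finally, the sum in (iii) is at most
\[
\sum_{l\ge0}(|\bv|+l|\bu|)^{-3/2}\le\frac1{|\bv|^{3/2}}+\frac2{|\bu||\bv|^{1/2}}\le\frac3{|\bu||\bv|^{1/2}}.\qedhere
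\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{cover}]
Put $J=\lfloor(\log N)/20\rfloor$. We subdivide in $2J-2$ rounds, in which the parameter $L$ takes the values
\[
J,\ J,\ J-1,\ J-1,\ \dots,\ 2,\ 2 .
\]
At the start the quadrant is the only \emph{active} cone. In each round, every active cone is replaced by the cones of Lemma \ref{split}. The cone $C'$ is retired with label $L$. Each $C_l$ of size greater than $N^{1/3}$ is retired with label $0$, and the other $C_l$ become active. After the last round, the active cones are retired with label $1$.

The retired cones cover the quadrant, and their sizes are at most $JN^{1/3}\le N^{1/2}$. By Lemma \ref{onecone}, it is enough to prove that
\begin{equation}\label{goal}
\sum_{C\text{ retired}}A(C)\rho(C)\ll\frac1{\log N}.
\end{equation}

For $1\le L\le J$, let $a_L$ be the total area of the cones with label $L$. These cones have ratio at most $1/L$. By (i) and (ii), a round with parameter $L$ multiplies the active area by at most $1-1/L$. The cones with labels $1,\dots,L$ all come from cones that are active once the rounds with parameter greater than $L$ are over. Hence
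\[
M_L:=a_1+\dots+a_L\le\prod_{L<L'\le J}\Big(1-\frac1{L'}\Big)^2=\frac{L^2}{J^2}.
\]
By partial summation, the cones with positive label contribute to \eqref{goal} at most
\[
\sum_{L=1}^J\frac{a_L}L=\frac{M_J}J+\sum_{L=1}^{J-1}\frac{M_L}{L(L+1)}\le\frac2J .
\]

By (iii) and induction, the sum of $A(C)|C|^{1/2}$ over all the cones $C_l$ created in round $k$ is at most $3^k$. The cones with label $0$ therefore have total area at most
\[
N^{-1/6}\sum_{k\le2J}3^k\ll 9^JN^{-1/6}\le N^{-1/20}.
\]
As their ratios are at most $1$, this proves \eqref{goal}.
\end{proof}

\section{The proof of Theorem \ref{thm:main}, Part I}\label{sec:shared}

We return to the data of Subsection \ref{sec:notation}. We shall sort the numbers $a^n/\gamma$ into classes according to multiplicative dependence, and show that different classes contribute almost independently to the least common multiple.

Let $w$ be the number of roots of unity in $K$. The quotient of $\Gamma$ by its torsion subgroup is free abelian of finite rank, and $a$ has non-zero image in it. We may therefore choose $g_0,g_1,\dots,g_r\in\Gamma$, giving a basis of this quotient, with
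\[
a=\zeta g_0^s,\qquad s\ge1,\quad\zeta^w=1 .
\]
For $\bk\in\ZZ^r$ put $\bg^\bk=g_1^{k_1}\cdots g_r^{k_r}$. Write each $\gamma\in R$ as $\zeta_\gamma g_0^{l_\gamma}\bg^{-\bk_\gamma}$ with $\zeta_\gamma^w=1$. Then
\[
x_{\gamma,n}:=\frac{a^n}\gamma=\zeta^n\zeta_\gamma^{-1}g_0^{sn-l_\gamma}\bg^{\bk_\gamma}.
\]
Fix an integer $n_0\ge0$ with $sn_0\ge l_\gamma$ for all $\gamma$, and let
\[
\cX=\{(\gamma,n):\gamma\in R,\ n_0<n\le N\}.
\]
None of the corresponding numbers $x_{\gamma,n}$ is a root of unity. For $\cY\subseteq\cX$ define
\[
\Lambda(\cY)=\sum_{\fp\notin S}\ell(\fp)\max_{(\gamma,n)\in\cY}m_\gamma v_\fp(x_{\gamma,n}-1),
\]
an empty maximum being $0$. Our aim is to evaluate $\Lambda(\cX)$.

For $(\gamma,n)\in\cX$ there is a unique way to write
\begin{equation}\label{primitive}
(sn-l_\gamma,\bk_\gamma)=b\cdot(t,\bk)
\end{equation}
with integers $b,t\ge1$ and a primitive vector $(t,\bk)\in\ZZ^{1+r}$. The pairs with a given $(t,\bk)$ form the \emph{class} $\cC(t,\bk)$. Numbers $x_{\gamma,n}$ from two different classes are multiplicatively independent. The class $\cC(1,\bz)$ consists of the pairs for which $\gamma$ and $a$ are multiplicatively dependent.

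\begin{proposition}\label{indep}
With the sum taken over all classes,
\[
\Lambda(\cX)=\sum_\cC\Lambda(\cC)+O\Big(\frac{N^2}{\log N}\Big).
\]
\end{proposition}

\subsection{Shared prime powers}
Let $\nu(\fq)$ be the number of classes that contain a pair with $x_{\gamma,n}\equiv1\pmod\fq$. We call $\fq$ \emph{shared} if $\nu(\fq)\ge2$.

\begin{lemma}\label{shared}
We have
\[
\sum_{\fq\text{ shared}}\ell(\fq)\ll \frac{N^2}{\log N}.
\]
\end{lemma}

\begin{proof}
Let $\cL$ be the set of lines given by Proposition \ref{cover}. If $\fq$ is shared, there are multiplicatively independent numbers $x=x_{\gamma,n}$ and $x'=x_{\gamma',n'}$, both congruent to $1$ modulo $\fq$. Choose $(i,j,c)\in\cL$ with $in-jn'=c$. Then
\[
y:=a^c\gamma^{-i}\gamma'^{\,j}=x^i(x')^{-j}\equiv1\pmod\fq,
\]
and $y\ne1$ by independence. The number $y$ is determined by $\gamma$, $\gamma'$ and the line, and $h(y)\ll|i|+|j|+|c|$. Applying \eqref{liouville} to each such $y$, we get
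\[
\sum_{\fq\text{ shared}}\ell(\fq)\ll\sum_{\gamma,\gamma'\in R}\ \sum_{(i,j,c)\in\cL}(|i|+|j|+|c|)\ll\frac{N^2}{\log N}.\qedhere
\]
\end{proof}

A shared $\fq$ can meet many classes only if the multiplicative order $\ord_\fq(a)$ of $a$ modulo $\fq$ is small. For this case we use the argument of Matthews \cite{Ma}.

\begin{lemma}\label{order}
For $T\ge1$,
\[
\sum_{\substack{\fq\text{ shared}\\ \ord_\fq(a)\le T}}\ell(\fq)\ll T^{3/2}.
\]
\end{lemma}

\begin{proof}
A shared $\fq$ meets some class other than $\cC(1,\bz)$. Thus there is a $\gamma\in R$, multiplicatively independent of $a$, that is congruent to a power of $a$ modulo $\fq$. There are more than $T$ numbers $a^i\gamma^j$ with $0\le i,j\le T^{1/2}$, and they occupy at most $T$ residue classes. Hence $a^i\gamma^j\equiv1\pmod\fq$ for some $(i,j)\ne(0,0)$ with $|i|,|j|\le T^{1/2}$. There are $O(T)$ such numbers $a^i\gamma^j$. Each is different from $1$ and has height $O(T^{1/2})$, so the lemma follows from \eqref{liouville}.
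\end{proof}

\subsection{Proof of Proposition \ref{indep}}
Fix $\fp\notin S$, and for each class put
\[
V_\cC=\max_{(\gamma,n)\in\cC}v_\fp(x_{\gamma,n}-1),\qquad
V^*_\cC=\max_{(\gamma,n)\in\cC}m_\gamma v_\fp(x_{\gamma,n}-1)\le dV_\cC .
\]
Let $\cC_0$ be a class with $V_{\cC_0}$ maximal. Then
\[
0\le\sum_\cC V_\cC^*-\max_\cC V_\cC^*\le d\sum_{\cC\ne\cC_0}V_\cC=d\sum_{k\ge1}\max\big(\nu(\fp^k)-1,0\big).
\]
Multiplying by $\ell(\fp)$ and summing over $\fp$, we obtain
\[
0\le\sum_\cC\Lambda(\cC)-\Lambda(\cX)\le d\sum_{\fq\text{ shared}}\nu(\fq)\ell(\fq).
\]
For each $\gamma$, the solutions $n$ of $a^n\equiv\gamma\pmod\fq$ lie in one residue class modulo $\ord_\fq(a)$. Thus $\nu(\fq)\le d(1+N/\ord_\fq(a))$. By Lemma \ref{shared}, the $\fq$ with $\ord_\fq(a)>N$ contribute $O(N^2/\log N)$. We sort the others according to the power of two $T$ with $T/2<\ord_\fq(a)\le T$. By Lemma \ref{order} they contribute
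\[
\ll\sum_{T=2^j\le2N}\frac NT\,T^{3/2}\ll N^{3/2}.
\]
This proves the proposition. \qed

\section{The proof of Theorem \ref{thm:main}, Part II}\label{sec:constant}

It remains to evaluate $\Lambda(\cC)$ for each class. The outcome is the following proposition, from which all the results of the introduction will be deduced.

\begin{proposition}\label{general}
There is a number $\kappa\in\QQ+\QQ\pi^{-2}$, with $0<\kappa\le d/2$, such that
\[
\Lambda(\cX)=\kappa h(a)N^2+O\Big(\frac{N^2}{\log N}\Big).
\]
Moreover, $\kappa=d/2$ if and only if $R$ is free with respect to $a$.
\end{proposition}

\subsection{The contribution of the classes}
Let $(\gamma,n)\in\cC(t,\bk)$, and let $b$ be as in \eqref{primitive}. Then
\[
x_{\gamma,n}-1=B_{\gamma,n}(z),\qquad\text{where}\quad B_{\gamma,n}(T)=\zeta^n\zeta_\gamma^{-1}T^b-1,\quad z=g_0^t\bg^\bk .
\]
Let $P_{t,\bk}$ be the monic least common multiple of the polynomials $B_{\gamma,n}^{m_\gamma}$ with $(\gamma,n)\in\cC(t,\bk)$. We put $P_{t,\bk}=1$ if the class is empty or $(t,\bk)$ is not primitive.

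\begin{lemma}\label{smallclasses}
There is a rational number $\kappa_1\ge0$ such that
\[
\sum_{\cC\ne\cC(1,\bz)}\Lambda(\cC)=\kappa_1h(g_0)N^2+O(N\log N).
\]
It is positive if $\bk_\gamma\ne\bz$ for some $\gamma\in R$.
\end{lemma}

\begin{proof}
In these classes $b\bk=\bk_\gamma\ne\bz$. So there are $O(1)$ possibilities for $b$ and $\bk$, we have $t\ll N$, and each class contains at most one pair with a given $\gamma$. The degree of $P_{t,\bk}$ and the orders of its roots are therefore bounded. Since $h(z)=th(g_0)+O(1)$, Lemmas \ref{polylcm} and \ref{size} give
\begin{equation}\label{oneclass}
\Lambda(\cC(t,\bk))=\lambda(P_{t,\bk}(z))+O(1)=th(g_0)\deg P_{t,\bk}+O(\log N).
\end{equation}

Fix $\bk\ne\bz$, and consider those $\gamma$ for which $\bk_\gamma=b_\gamma\bk$ with a positive integer $b_\gamma$. Such a $\gamma$ contributes a binomial to $P_{t,\bk}$ exactly when three conditions hold: $(t,\bk)$ is primitive, $n=(b_\gamma t+l_\gamma)/s$ is an integer, and $n_0<n\le N$. The first two conditions, and the binomial $B_{\gamma,n}$ itself, are periodic in $t$. Apart from $O(1)$ values of $t$, the third is equivalent to $t\le sN/b_\gamma$.

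The points $sN/b_\gamma$ cut $(0,\infty)$ into $O(1)$ intervals. On each of them, with $O(1)$ exceptions, $\deg P_{t,\bk}$ agrees with a periodic integer-valued function of $t$ that does not depend on $N$. On the unbounded interval this function is zero. Hence
\[
\sum_{\bk\ne\bz}\sum_{t\ge1}t\deg P_{t,\bk}=\kappa_1N^2+O(N)
\]
with $\kappa_1$ rational, and the formula follows from \eqref{oneclass}.

If $\bk_\gamma\ne\bz$, then the pairs $(\gamma,n)$ lie in distinct classes, and the class of $(\gamma,n)$ has $t\deg P_{t,\bk}\ge tb=sn-l_\gamma$. Summing over $n$ shows that $\kappa_1>0$.
\end{proof}

\begin{lemma}\label{bigclass}
There is a rational number $\kappa_2\ge0$ such that
\[
\Lambda(\cC(1,\bz))=\frac{\kappa_2}{\pi^2}h(g_0)N^2+O(N\log^2N).
\]
It is positive if $\bk_\gamma=\bz$ for some $\gamma\in R$.
\end{lemma}

\begin{proof}
Let $R_0$ be the set of $\gamma\in R$ with $\bk_\gamma=\bz$; we may assume that it is not empty. Here $z=g_0$ and $b=sn-l_\gamma$. Write $P=P_{1,\bz}$, $\zeta=e(\beta/w)$ and $\zeta_\gamma=e(\beta_\gamma/w)$, and put $W=w^2s$.

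We first find the degree of $P$. Let $(u,q)=1$. The number $e(u/q)$ is a root of $B_{\gamma,n}$ exactly when
\[
\frac{u(sn-l_\gamma)}q+\frac{\beta n-\beta_\gamma}w\in\ZZ .
\]
This forces $y=w(sn-l_\gamma)/q$ to be a positive integer. In terms of $y$, the condition reads
\begin{equation}\label{ycond}
n=\frac{qy+wl_\gamma}{ws}\in\ZZ,\qquad uy+\beta n\equiv\beta_\gamma\pmod w .
\end{equation}
Whether \eqref{ycond} holds depends only on $u$, $q$ and $y$ modulo $W$. Let $y_\gamma(u,q)$ be its least positive solution, or $\infty$ if there is none. This depends only on $u$ and $q$ modulo $W$, and it is at most $W$ when finite.

Let $m(u,q)$ be the multiplicity of $e(u/q)$ as a root of $P$. Imposing $n_0<n\le N$, we find that $m(u,q)=0$ unless $q\ll N$, and that apart from $O(1)$ values of $q$,
\[
m(u,q)=\max\Big\{m_\gamma:\ \gamma\in R_0,\ q\le\frac{wsN}{y_\gamma(u,q)}\Big\}.
\]
We sum over each pair of residues modulo $W$ by means of Lemma \ref{coprime}, and get
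\begin{equation}\label{degP}
\deg P=\frac{\kappa_2}{\pi^2}N^2+O(N\log N)
\end{equation}
with $\kappa_2$ rational. For $\gamma\in R_0$, any root of $B_{\gamma,n_0+1}$ provides a coprime pair $u,q$ with $y_\gamma(u,q)$ finite. The residues of this pair make a positive contribution, so $\kappa_2>0$.

Next we evaluate $\lambda(P(g_0))$. Fix any $q$ and put $q_1=(q,W)$. As a function of $u$ prime to $q$, the multiplicity $m(u,q)$ is determined by $u$ modulo $q$. By \eqref{ycond}, it is also determined by $u$ modulo $W$. By the Chinese remainder theorem, it is determined by $u$ modulo $q_1$. Thus $P$ is a product of polynomials
\[
\Phi(T)=\prod_{\substack{u\bmod q,\ (u,q)=1\\u\equiv u_0\bmod q_1}}\big(T-e(u/q)\big),\qquad(u_0,q_1)=1,
\]
with $O(1)$ factors for each $q\ll N$. Removing the condition $(u,q)=1$ by M\"obius inversion gives
\[
\Phi(T)=\prod_{\substack{\delta\mid q\\(\delta,q_1)=1}}\big(T^{q/(\delta q_1)}-e(u_\delta/q_1)\big)^{\mu(\delta)},
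\]
where $\delta u_\delta\equiv u_0\pmod{q_1}$. The constants $e(u_\delta/q_1)$ are $W$-th roots of unity, so Lemma \ref{size} yields
\[
\lambda(\Phi(g_0))=h(g_0)\deg\Phi+O(\tau(q)\log 2q).
\]
Summing over the factors, we obtain $\lambda(P(g_0))=h(g_0)\deg P+O(N\log^2N)$. The result now follows from \eqref{degP} and Lemma \ref{polylcm}, applied with $Q\ll N$.
\end{proof}

\subsection{Proof of Proposition \ref{general}}
Since $h(a)=sh(g_0)$, Proposition \ref{indep} and Lemmas \ref{smallclasses} and \ref{bigclass} give the asymptotic formula, with
\[
\kappa=\frac1s\Big(\kappa_1+\frac{\kappa_2}{\pi^2}\Big)>0 .
\]
We have $h(x_{\gamma,n})=nh(a)+O(1)$, so by Lemma \ref{size}
\begin{equation}\label{Pi}
\Pi:=\sum_{(\gamma,n)\in\cX}m_\gamma\lambda(x_{\gamma,n}-1)=\frac d2h(a)N^2+O(N\log N).
\end{equation}
Clearly $\Lambda(\cX)\le\Pi$, and hence $\kappa\le d/2$.

Suppose that $R$ is free. A relation $\gamma^k=a^c$ with $k\ge1$ would give the solution $\gamma^{k+1}=a^c\gamma$ of \eqref{relation}, so $\cC(1,\bz)$ is empty. Let $(\gamma,n)$ and $(\gamma',n')$ lie in the same class, and suppose that their binomials, of degrees $b$ and $b'$, have a common root $\eta$. Then $x_{\gamma,n}=(z/\eta)^b$ and $x_{\gamma',n'}=(z/\eta)^{b'}$. With $i=b'/(b,b')$ and $j=b/(b,b')$ we get $x_{\gamma,n}^i=x_{\gamma',n'}^j$, that is,
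\[
\gamma^i=a^{in-jn'}\gamma'^{\,j}.
\]
Freeness gives $\gamma=\gamma'$ and $i=j=1$, and then $n=n'$. So the binomials in each class are pairwise coprime, and $P_{t,\bk}$ is the product of the $B_{\gamma,n}^{m_\gamma}$ times a root of unity. By the first equality in \eqref{oneclass}, $\sum_\cC\Lambda(\cC)=\Pi+O(N)$. Thus $\kappa=d/2$.

Conversely, suppose that \eqref{relation} has a solution with $\gamma\ne\gamma'$ or $i\ne j$. Choose integers $n_1,n_1'$ with $in_1-jn_1'=c$, and put $H=\max(i,j)$. For each integer $k\in[N/(4H),N/(2H)]$, the pairs
\begin{equation}\label{twopairs}
(\gamma,n_1+jk),\qquad(\gamma',n_1'+ik)
\end{equation}
are distinct members of $\cX$, and the corresponding numbers $x,x'$ satisfy $x^i=(x')^j$. As $(i,j)=1$, there is a $y_k\in\Gamma$ with $x=y_k^j$ and $x'=y_k^i$. Then $h(y_k)\gg N$, and for $\fp\notin S$ both $v_\fp(x-1)$ and $v_\fp(x'-1)$ are at least $v_\fp(y_k-1)$.

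For each $\fp\notin S$, set aside one member of $\cX$ that attains the maximum in the definition of $\Lambda(\cX)$. For every $k$, at least one of the pairs \eqref{twopairs} remains. Also, a given member of $\cX$ occurs in \eqref{twopairs} for at most two values of $k$. Therefore, by Lemma \ref{size},
\[
\Pi-\Lambda(\cX)\ge\frac12\sum_k\lambda(y_k-1)\gg N^2 .
\]
By \eqref{Pi}, $\kappa<d/2$. \qed

\subsection{Deduction of the theorems and corollaries}\label{sec:deduce}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $f(t)=f_0\prod_{\gamma\in R}(t-\gamma)^{m_\gamma}$ over the splitting field $K$. Choose $S$ so that $a$, $f_0$, the roots, and the differences of distinct roots are all $S$-units. For $\fp\notin S$ and $n>n_0$, at most one of the numbers $a^n-\gamma$ is divisible by $\fp$, so
\[
v_\fp(f(a^n))=\max_{\gamma\in R}m_\gamma v_\fp(x_{\gamma,n}-1).
\]
Now $\log L_f(a,N)=\sum_\fp\ell(\fp)\max_nv_\fp(f(a^n))$, the maximum being over the non-zero terms. Each $\fp\in S$ contributes at most $\max_n\log|f(a^n)|\ll N$, and omitting the terms with $n\le n_0$ changes the sum by $O(1)$. Hence $\log L_f(a,N)=\Lambda(\cX)+O(N)$. Since $h(a)=\log a$, the theorem follows from Proposition \ref{general}.
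\end{proof}

For example, take $f(t)=(t-3)(t-9)$ and $a=2$. The only classes with two members are $\{(3,n),(9,2n)\}$ with $n\le N/2$, and their binomials are $T-1$ and $T^2-1$. The terms $2^n-3$ with $n\le N/2$ are thus absorbed, and $\kappa=1-\frac18=\frac78$.

\begin{proof}[Proof of Corollary \ref{cor:irr}]
Suppose that \eqref{relation} holds. We have $\gamma'=\sigma\gamma$ for an automorphism $\sigma$ of the splitting field $K$, of order $k$ say. As $\sigma$ fixes $a$, it acts on $K^*/a^\ZZ$, and in this group $\gamma^i=\sigma\gamma^j$. Iterating gives $\gamma^{i^k}=\gamma^{j^k}$ in $K^*/a^\ZZ$. The hypothesis forces $i=j$, so $i=j=1$. Taking norms in $\gamma=a^c\gamma'$ gives $c=0$ and $\gamma=\gamma'$. Thus the set of roots is free.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gcd}]
Call the two products $U$ and $V$, and let $f(t)=(t-b)(t-c)$. The set $\{b,c\}$ is free, so $\kappa(f,a)=1$. A prime that does not divide $b-c$ divides at most one of the two factors of $f(a^n)$, and the other primes contribute $O(N)$ to $\log L_f(a,N)$. Hence
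\[
\log\lcm(U,V)\ge\log L_f(a,N)-O(N)=N^2\log a+O(N^2/\log N).
\]
Since $\log|UV|=N^2\log a+O(N)$ and $\gcd(U,V)\lcm(U,V)=|UV|$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
The group generated by the quotients is the product of a finite group, of order $M$ say, and an infinite cyclic group with generator $\theta$. So we may write $\alpha_i=\alpha\omega_i\theta^{k_i}$, where $\omega_i^M=1$ and the $k_i$ are distinct integers, the least of which is $0$. Put $a=\theta^M$. For $1\le j\le M$ and $n\ge0$,
\[
u_{Mn+j}=\alpha^{Mn}f_j(a^n),\qquad f_j(t)=\sum_{i}c_i\alpha_i^jt^{k_i}.
\]
Each $f_j$ is non-constant, with $f_j(0)\ne0$. Let $R$ be the set of all roots of $f_1,\dots,f_M$, and let $m_\gamma$ be the largest multiplicity of $\gamma$ in any one of them. Choose $K$ to contain all these numbers. Choose $S$ so that $\alpha$, $a$, the leading coefficients of the $f_j$, the elements of $R$ and their non-zero differences are $S$-units. Then for $\fp\notin S$ and $n>n_0$,
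\[
\max_{1\le j\le M}v_\fp(u_{Mn+j})=\max_{\gamma\in R}m_\gamma v_\fp(x_{\gamma,n}-1).
\]
As in the proof of Theorem \ref{thm:main}, we get $\log\lcm(u_1,\dots,u_{MN+M})=\Lambda(\cX)+O(N)$. The least common multiple is non-decreasing in the number of terms, so Proposition \ref{general} gives
\begin{equation}\label{recformula}
\log\lcm(u_1,\dots,u_N)=\frac{\kappa h(\theta)}MN^2+O\Big(\frac{N^2}{\log N}\Big).
\end{equation}
Finally, $h(\alpha_1/\alpha_2)=|k_1-k_2|h(\theta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fib}]
The characteristic roots of $F_n+c$ are $\varphi$, $1$ and $-1/\varphi$. In the last proof we take $M=2$, $\theta=\varphi$ and $\alpha=1/\varphi$. The roots of $f_j$ are the numbers $\delta\varphi^{-j}$, where
\[
\delta^2+c\sqrt5\,\delta-(-1)^j=0 .
\]
This equation has discriminant $D_j=5c^2+4(-1)^j$. Note that $|c|\ge4$.

Let $E=\QQ(\sqrt5)$ and $E_j=E(\sqrt{D_j})$. If $D_j=y^2$ with an integer $y>0$, then $(y+|c|\sqrt5)/2$ is a unit greater than $1$. It is therefore a power of $\varphi$, and $|c|$ is a Fibonacci number, contrary to assumption. Also $D_1D_2=(5c^2)^2-16$ is not a square. None of $D_1$, $D_2$ and $D_1D_2$ is divisible by $5$, so none is a square in $E$. Thus $E_1$ and $E_2$ are distinct real quadratic extensions of $E$.

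The conjugate of $\delta$ over $E$ is $\pm1/\delta$. If $\delta^k\in E$ with $k\ne0$, it follows that $\delta^{2k}=\pm1$. As $\delta$ is real, this gives $\delta=\pm1$, which is impossible. So no non-zero power of an element of $R$ lies in $E$.

Now suppose that $\gamma^i/\gamma'^{\,i'}\in E$ with $\gamma,\gamma'\in R$ and $i,i'\ge1$. If $\gamma$ and $\gamma'$ are roots of different polynomials $f_j$, then $\gamma^i\in E_1\cap E_2=E$. If they are the two roots of one polynomial, then $\gamma\gamma'\in E$, and so $\gamma^{i+i'}\in E$. Both cases are impossible. Hence $\gamma=\gamma'$, and then $i=i'$. So $R$ is a free set of four simple roots, and $\kappa=2$. Since $h(\varphi)=\frac12\log\varphi$, the corollary follows from \eqref{recformula}.
\end{proof}

\end{document}
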